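# Equidistribution of small subvarieties by the pigeonhole principle and the Schwarz lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autissier and Baker–Ih proved that a generic sequence of subvarieties of an abelian variety, with Néron–Tate height tending to zero, equidistributes to Haar measure. We give a short proof from the pigeonhole principle and the one-variable Schwarz lemma. It uses no arithmetic Hilbert–Samuel theorem, no Bergman kernel estimate and no perturbation of the curvature. The Szpiro–Ullmo–Zhang theorem is obtained as a special case.

## 1. Introduction

Let $A$ be an abelian variety of dimension $d\ge1$ over a number field $K$, and let $L$ be a symmetric ample line bundle on $A$. Write $A(\mathbb C)=\bigsqcup_{\sigma:K\hookrightarrow\mathbb C}A_\sigma(\mathbb C)$. Let $\omega$ be the curvature form of a cubical metric on $L$. It is positive and translation invariant on each component.

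A *subvariety* is an integral closed subscheme of $A$. For a subvariety $Y$ of dimension $p$, let $\hat h(Y)$ be its normalized Néron–Tate height, and put
$$\deg_L Y=\int_{Y(\mathbb C)}\omega^p,\qquad \nu_Y=\frac{\omega^p\wedge\delta_{Y(\mathbb C)}}{\deg_L Y}.$$
Then $\nu_Y$ is a probability measure on $A(\mathbb C)$. The measure $\mu=\nu_A$ is the Haar measure of mass $1/[K:\mathbb Q]$ on each component. A sequence $(Y_n)$ is *generic* if each proper Zariski closed subset of $A$ contains $Y_n$ for only finitely many $n$.

**Theorem 1** (Autissier [A, Théorème 4.1]; Baker–Ih [BI]). *If $(Y_n)$ is a generic sequence of subvarieties of $A$ and $\hat h(Y_n)\to0$, then $\nu_{Y_n}\to\mu$ weakly.*

### Previous proofs

The case of points is due to Szpiro, Ullmo and Zhang [SUZ]. They perturb the metric by a test function and use the arithmetic Hilbert–Samuel theorem [GS, AB] to produce a small section. Autissier extends this argument to subvarieties. Baker and Ih deduce the theorem from [SUZ] and Zhang's theorem of successive minima, both of which rest on arithmetic Hilbert–Samuel.

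Later generalizations keep the variational method. Yuan [Yu] uses his arithmetic Siu inequality. Chen and Moriwaki [CM] use arithmetic Hilbert–Samuel and the differentiability of the $\chi$-volume.

The closest work I know is that of Yap [Ya], who proves a quantitative theorem for points. He avoids arithmetic Hilbert–Samuel by using the small bases of Baker and Looper (see [Lo]). He still perturbs the metric, and controls the resulting change of volume through the asymptotic expansion of Bergman kernels.

### What is new

The contribution is the proof, which replaces the variational method and its analytic input by a count of Taylor coefficients.

Up to complex conjugation, the argument is as follows. Vanishing to order $\pi Mr^2$ at a point $x$ costs asymptotically at most the fraction $\mu(B(x,r))$ of the sections of $L^M$. By the Schwarz lemma, this same order of vanishing makes a section exponentially small on every smaller concentric ball. The pigeonhole principle gives an integral section that nearly vanishes to this order. But an integral section cannot be small on average along a generic subvariety of small height. Hence no limit measure gives the ball more than its Haar mass, and this forces equidistribution.

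The arithmetic input is limited to the definition and formal rules of the height, recalled in §2. The other inputs are textbook facts, chiefly Serre's finiteness theorem and the formula for $\dim H^0(A,L^M)$. All dimensions $p$ are treated at once, and $\dim Y_n$ may vary.

The proof occupies §§3–4. Section 5, which is not needed for Theorem 1, gives explicit upper and lower bounds for the mass of a ball. These also recover Autissier's quantitative theorem, with a smaller constant.

Several ingredients have precedents. Rescaling a model by $[N]$ is Tate's device, used as in [Z, SUZ, A]. Small spanning sets obtained from the dynamics appear in [Lo, Ya]. Combining the pigeonhole principle with a Schwarz lemma is classical in transcendence theory; see [W] for auxiliary functions that are small rather than zero. Auxiliary constructions were applied to the distribution of conjugates by Mignotte [Mi], and to the Bogomolov conjecture by David and Philippon [DP].

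## 2. Conventions

Replacing $L$ by a power multiplies $\hat h$ by a constant and leaves every $\nu_Y$ unchanged. So in Theorem 1 we may assume that $L$ is very ample, and we do so in §§2–4.

### Heights

Let $X$ be an integral, flat, projective $\mathbb Z$-scheme with generic fibre $A$. Let $\mathcal L$ be an ample line bundle on $X$ with a smooth, conjugation-invariant metric of positive curvature $c_1(\mathcal L)$.

The height $h_{\mathcal L}$ is the additive function on cycles determined by the following recursion [BGS, Proposition 3.2.1]. A closed point has height the logarithm of the cardinality of its residue field. If $Z\subset X$ is integral of positive dimension and $s$ is a nonzero section of $\mathcal L^m|_Z$, then
$$m\,h_{\mathcal L}(Z)=h_{\mathcal L}(\operatorname{div}s)-\int_{Z(\mathbb C)}\log|s|\;c_1(\mathcal L)^{\dim Z-1}.\tag{1}$$
The integral is zero if $Z$ is vertical. The height satisfies the projection formula $h_{f^*\mathcal L}(Z)=h_{\mathcal L}(f_*Z)$.

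For a subvariety $Y\subset A$ of dimension $p$, with closure $\mathcal Y$ in $X$, put
$$h'_{\mathcal L}(Y)=\frac{h_{\mathcal L}(\mathcal Y)}{(p+1)\deg_{\mathcal L_{\mathbb Q}}Y}.$$
When $\mathcal L_{\mathbb Q}=L$, the Néron–Tate height is, by Tate's construction, the unique function on subvarieties such that
$$\hat h([2]Y)=4\hat h(Y)\quad\text{and}\quad \sup_Y|\hat h(Y)-h'_{\mathcal L}(Y)|<\infty.\tag{2}$$
It does not depend on $(X,\mathcal L)$ [Z, Theorem 2.4]. This is the definition used in [A].

### Balls

Write each component of $A(\mathbb C)$ as a quotient of $\mathbb C^d$, with coordinates in which $\omega=\frac i2\sum dz_j\wedge d\bar z_j$. Let $B(x,r)$ be the open ball for the resulting flat metric. Let $r_0$ be half the length of the shortest nonzero period of any component. For $r<r_0$,
$$b(r):=\mu(B(x,r))=\frac{\pi^dr^{2d}}{k},\qquad\text{where } k=\deg_LA.$$

Complex conjugation $x\mapsto\bar x$ is an isometry of $A(\mathbb C)$ and preserves every $\nu_Y$. Its fixed locus is empty or a real submanifold of dimension $d$, so it is $\mu$-null.

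### Sections

For $M\ge1$ put $V=H^0(A,L^M)\otimes_{\mathbb Q}\mathbb R$. This is the space of conjugation-invariant holomorphic sections of $L^M$ on $A(\mathbb C)$. By Riemann–Roch [Mu, §16],
$$D:=\dim_{\mathbb R}V=kM^d/d!.\tag{3}$$
We use conjugation-invariant metrics $|\cdot|$ on $L^M$ of curvature $M\omega$, and write $\|s\|=\sup_{A(\mathbb C)}|s|$.

Given $x\in A(\mathbb C)$, take the covering of its component by $\mathbb C^d$ that sends $0$ to $x$. The pullback of $L^M$ has a holomorphic frame $\tau$ with
$$|\tau(z)|=e^{-\pi M|z|^2/2}.\tag{4}$$
Indeed, any frame $\tau_0$ satisfies $-\frac i\pi\partial\bar\partial\log|\tau_0|=M\omega$. So $\log|\tau_0|+\pi M|z|^2/2$ is the real part of an entire function $g$, and we take $\tau=e^{-g}\tau_0$.

## 3. Three lemmas

The first lemma gives a lattice with a small basis whose elements cannot be small on average along a subvariety of small height, unless they vanish on it.

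**Lemma 1.** *Let $\varepsilon>0$. For arbitrarily large $M$, there are a conjugation-invariant metric on $L^M$ of curvature $M\omega$ and a $\mathbb Q$-basis $s_1,\dots,s_D$ of $H^0(A,L^M)$, with all $\|s_i\|\le1$, such that*
$$\int\log|s|\,d\nu_Y\ \ge\ -M\bigl((\dim Y+1)\hat h(Y)+\varepsilon\bigr)\tag{5}$$
*for every $s\in\Lambda:=\bigoplus\mathbb Zs_i$ and every subvariety $Y$ with $s|_Y\ne0$.*

*Proof.* Embed $A$ in $\mathbb P^l_{\mathbb Q}$ by a $\mathbb Q$-basis $x_0,\dots,x_l$ of $H^0(A,L)$. Let $X$ be its closure in $\mathbb P^l_{\mathbb Z}$. Give $\mathcal L=\mathcal O_X(1)$ a constant multiple of the cubical metric for which all $\|x_i\|\le1$. Let $C$ be the supremum in (2), and choose a power $N$ of $2$ with $(d+1)C/N^2\le\varepsilon/2$.

Let $f:X'\to X$ be the normalization of $X$ in the covering $[N]:A\to A$. It is a finite morphism with generic fibre $[N]$. The bundle $\mathcal L'=f^*\mathcal L$ has generic fibre $L^{N^2}$ and curvature $N^2\omega$. It is generated by the sections $y_i=f^*x_i$, which have norm at most $1$.

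Every effective cycle on $X'$ has $h_{\mathcal L'}\ge0$. This follows by induction on dimension, applying (1) to a section $y_i$ that does not vanish identically on the given component.

Put $M=mN^2$. Let $s\in H^0(X',\mathcal L'^m)$ be nonzero on a subvariety $Y$ of dimension $p$. Apply (1) to the closure of $Y$ and drop the nonnegative term $h_{\mathcal L'}(\operatorname{div}s)$. The projection formula and (2) then give
$$-\int\log|s|\,d\nu_Y\le m(p+1)h'_{\mathcal L'}(Y)=m(p+1)h'_{\mathcal L}([N]Y)\le M\bigl((p+1)\hat h(Y)+\varepsilon/2\bigr).$$

Since $X'\to\mathbb P^l_{\mathbb Z}$ is finite, Serre's finiteness theorem shows that $\bigoplus_{m\ge0}H^0(X',\mathcal L'^m)$ is a finitely generated $\mathbb Z[y_0,\dots,y_l]$-module. Let $C'\ge1$ bound the norms of a finite set of homogeneous generators. Their products with monomials in the $y_i$ also have norm at most $C'$. The products of degree $m$ span $H^0(A,L^M)$ over $\mathbb Q$, so we may choose the $s_i$ among them.

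Finally, divide the metric on $L^M$ by $C'$. Then $\|s_i\|\le1$, and (5) holds as soon as $\log C'\le\varepsilon M/2$. ∎

In the next two lemmas, $M$, the metric and $\Lambda$ are as in Lemma 1.

**Lemma 2 (pigeonhole).** *Let $E\subset A(\mathbb C)$, $0<\delta<1$ and $\theta>0$. Suppose that $W\subset V$ is a real subspace of codimension at most $\theta D$, and that $|w|\le\delta\|w\|$ on $E$ for all $w\in W$. Then some nonzero $s\in\Lambda$ satisfies*
$$|s|\le10D\,\delta^{-\theta}\ \text{ on }A(\mathbb C),\qquad |s|\le10D\,\delta^{1-\theta}\ \text{ on }E.$$

*Proof.* We may assume $\theta\le1$. Put $H=\lceil\delta^{-\theta}\rceil\le2\delta^{-\theta}$. The $(H+1)^D$ sections $\sum a_is_i$ with $a_i\in\{0,\dots,H\}$ have norm at most $DH$. Let $\lambda$ be the least distance, in the quotient norm of $V/W$, between the images of two of them.

We claim that $\lambda\le2DH\delta$. If $\lambda>0$, the open balls of radius $\lambda/2$ about these images are disjoint and lie in a ball of radius $DH+\lambda/2$. Comparing volumes gives $(H+1)^D\le(1+2DH/\lambda)^{\theta D}$. Therefore
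$$2DH/\lambda\ \ge\ (H+1)^{1/\theta}-1\ \ge\ H^{1/\theta}\ \ge\ 1/\delta,$$
which proves the claim.

The difference of a closest pair is a nonzero $s\in\Lambda$ with $\|s\|\le DH$ and $\|s-w\|\le2DH\delta$ for some $w\in W$. Then $\|w\|\le3DH$. On $E$ we obtain $|s|\le\delta\|w\|+\|s-w\|\le5DH\delta$. ∎

**Lemma 3 (Schwarz).** *Let $x\in A(\mathbb C)$ and $0<\rho<r<r_0$. Let $W\subset V$ consist of the sections vanishing at $x$ to order at least $T=\lceil\pi Mr^2\rceil$. Then every $w\in W$ satisfies*
$$|w|\le e^{-\pi M(r-\rho)^2}\|w\|\quad\text{on }B(x,\rho)\cup B(\bar x,\rho).$$
*Moreover, $\operatorname{codim}W\le\theta_MD$, where $\theta_M\to2b(r)$ as $M\to\infty$.*

*Proof.* The space $W$ is defined by the vanishing of $\binom{T+d-1}{d}$ complex Taylor coefficients. So we may take $\theta_M=\frac2D\binom{T+d-1}{d}$. By (3), this tends to $2\pi^dr^{2d}/k=2b(r)$.

Write $w=F\tau$ with $\tau$ as in (4). On the sphere $|z|=r$ we have $|F|\le e^{\pi Mr^2/2}\|w\|$. The Schwarz lemma on each complex line through $0$ gives
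$$|F(z)|\le(|z|/r)^Te^{\pi Mr^2/2}\|w\|\qquad(|z|\le r).$$
Since $T\ge\pi Mr^2$, it follows that for $0<|z|\le r$,
$$|w(z)|\le\|w\|\exp\Bigl(-\pi M\int_{|z|}^r\Bigl(\frac{r^2}{u}-u\Bigr)du\Bigr)\le\|w\|\,e^{-\pi M(r-|z|)^2}.$$
The last step uses $r^2/u-u\ge2(r-u)$ for $0<u\le r$. This proves the bound on $B(x,\rho)$. It holds on $B(\bar x,\rho)$ because $|w|$ is conjugation invariant. ∎

## 4. Proof of Theorem 1

Let $(Y_n)$ be a generic sequence. Put $\nu_n=\nu_{Y_n}$ and
$$\kappa=\limsup_n\,(\dim Y_n+1)\,\hat h(Y_n).$$
In Theorem 1 we have $\kappa=0$.

**Step 1: comparing the two bounds.** Take $\varepsilon$ and $M$ as in Lemma 1. Suppose that Lemma 2 applies to a Borel set $E$, and let $s$ be the section it gives. Then
$$\int\log|s|\,d\nu_n\le\log(10D)+\bigl(\theta-\nu_n(E)\bigr)\log(1/\delta).$$
By genericity, $s|_{Y_n}\ne0$ for all large $n$. Comparing with (5) gives
$$\limsup_n\nu_n(E)\ \le\ \theta+\frac{M(\kappa+\varepsilon)+\log(10D)}{\log(1/\delta)}.\tag{6}$$

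By Lemma 3 we may take $E=B(x,\rho)\cup B(\bar x,\rho)$, $\theta=\theta_M$ and $\delta=e^{-\pi M(r-\rho)^2}$. Let $M\to\infty$ through the values given by Lemma 1, and then let $\varepsilon\to0$. Since $\log D=O(\log M)$, we obtain
$$\limsup_n\nu_n\bigl(B(x,\rho)\cup B(\bar x,\rho)\bigr)\ \le\ 2b(r)+\frac{\kappa}{\pi(r-\rho)^2}\tag{7}$$
for all $x\in A(\mathbb C)$ and all $0<\rho<r<r_0$.

**Step 2: identifying the limit.** Now let $\kappa=0$. As $A(\mathbb C)$ is compact, it suffices to show that every weak subsequential limit $\nu$ of $(\nu_n)$ equals $\mu$. The set in (7) is open, so passing to the limit and letting $r\downarrow\rho$ gives
$$\nu\bigl(B(x,\rho)\cup B(\bar x,\rho)\bigr)\le2b(\rho).$$

Put $g_\rho(x)=\nu(B(x,\rho))/b(\rho)$. Then $g_\rho\le2$ everywhere. If $x\ne\bar x$ and $\rho$ is small, the two balls are disjoint and have the same $\nu$-mass, so $g_\rho(x)\le1$. Thus $\limsup_{\rho\to0}g_\rho\le1$ holds $\mu$-almost everywhere.

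For continuous $\varphi\ge0$, uniform continuity, Fubini's theorem and Fatou's lemma (applied to $\varphi\cdot(2-g_\rho)$) give
$$\int\varphi\,d\nu=\lim_{\rho\to0}\int\Bigl(\frac1{b(\rho)}\int_{B(y,\rho)}\varphi\,d\mu\Bigr)d\nu(y)=\lim_{\rho\to0}\int\varphi\,g_\rho\,d\mu\le\int\varphi\,d\mu.$$
Hence $\nu\le\mu$. Both are probability measures, so $\nu=\mu$. ∎

## 5. A quantitative complement

Here $L$ is any symmetric ample line bundle.

**Theorem 2.** *Let $(Y_n)$ be generic, with $\nu_n$ and $\kappa<\infty$ as in §4. Let $0<\rho<r<r_0$, and suppose that $B(x,r)$ is disjoint from its conjugate. Then*
$$\limsup_n\nu_n(B(x,\rho))\le b(r)+\frac{\kappa}{2\pi(r-\rho)^2},\qquad \liminf_n\nu_n(B(x,r))\ge b(\rho)-\frac{\kappa}{\pi(r-\rho)^2}.$$

*Proof.* Replacing $L$ by $L^a$ multiplies both heights and squared distances by $a$. So we may again assume that $L$ is very ample. The first inequality is (7) divided by $2$. For the second, we apply (6) to the complement $E$ of $B(x,r)\cup B(\bar x,r)$.

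Let $P$ be a complex polynomial on $\mathbb C^d$ of degree at most $T=\lfloor\pi M\rho^2\rfloor$, normalized by $\sup|P\tau|=1$. On each complex line through $0$, the maximum principle outside the disc of radius $\rho$ gives $|P(z)|\le(|z|/\rho)^Te^{\pi M\rho^2/2}$. Hence, for $|z|\ge\rho$,
$$|P\tau|(z)\le\exp\Bigl(-\pi M\int_\rho^{|z|}\Bigl(u-\frac{\rho^2}u\Bigr)du\Bigr)\le e^{-\pi M(|z|-\rho)^2/2}.\tag{8}$$
In particular, $|P\tau|$ attains its maximum at some $z_0$ with $|z_0|\le\rho$.

By (8), the series $\Theta_P(y)=\sum_{z\mapsto y}P(z)\tau(z)$ defines a holomorphic section of $L^M$ on the component of $x$. Extend it by zero to the other components. Put $t=\pi(r-\rho)^2/2$. Each term with $|z|\ge r$ has norm at most $e^{-t(M-1)}e^{-\pi(|z|-\rho)^2/2}$. These terms therefore contribute at most $C_1e^{-tM}$ in total, with $C_1$ independent of $y$, $P$ and $M$.

Let $w_P\in V$ be the sum of $\Theta_P$ and its conjugate. Then $|w_P|\le2C_1e^{-tM}$ on $E$. The image of $z_0$ has no other preimage in $\{|z|<r\}$ and lies outside $B(\bar x,r)$. At that point we therefore have $|w_P|\ge1-2C_1e^{-tM}\ge\frac12$ for large $M$.

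So for large $M$ the real-linear map $P\mapsto w_P$, defined on all polynomials of degree at most $T$, is injective. Its image satisfies the hypothesis of Lemma 2 with
$$\delta=4C_1e^{-tM},\qquad \theta=1-\frac2D\binom{T+d}{d}\longrightarrow1-2b(\rho)>0.$$
Let $M\to\infty$ and then $\varepsilon\to0$ in (6). This gives $\limsup_n\nu_n(E)\le1-2b(\rho)+\kappa/t$. Since $\nu_n(E)=1-2\nu_n(B(x,r))$, the second inequality follows. ∎

**Corollary.** *Let $(Y_n)$ be a generic sequence of $p$-dimensional subvarieties. Suppose that every $Y_n(\mathbb C)$ misses a fixed ball of radius $\eta<r_0$ that is disjoint from its conjugate. Then*
$$\liminf_n\hat h(Y_n)\ \ge\ \frac{\pi^{d+1}}{8(p+1)(d+1)^2k}\,\eta^{2d+2}.$$

*Proof.* We may assume that the lower limit is finite, and pass to a subsequence realizing it. Theorem 2 with $r=\eta$ gives $\kappa\ge\pi(\eta-\rho)^2b(\rho)$. Take $\rho=d\eta/(d+1)$ and use $(1+1/d)^{2d}<e^2<8$. ∎

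This is the bound $c_0\eta^{2d+2}$ of [A, Théorème 6.1], with a smaller value of $c_0$.
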